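\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\KK{\mathbb K}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Smooth full intrinsic Grassmannians of arbitrary type and Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qureshi and Wrobel classified the smooth intrinsic Grassmannians of type $(2,n)$ with Picard number two. We classify the smooth full intrinsic Grassmannians of every type $(d,n)$ and every Picard number in terms of Delzant slices of the cone over the hypersimplex. In Picard numbers two and three this yields explicit lists for all $(d,n)$. In Picard number two we also count the Fano varieties and settle the non-full case.
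\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is concerned with the classification of smooth projective varieties with a prescribed Cox ring. Let $\KK$ be algebraically closed of characteristic zero and let $2\le d\le n-2$. A \emph{full intrinsic Grassmannian of type $(d,n)$} is a normal projective variety $X$ whose Cox ring is the Pl\"ucker algebra
$$R=\KK[T_I;\ I\subseteq[n],\ |I|=d]/I_{d,n},$$
with homogeneous generators $T_I$ of degrees $w_I\in\Cl(X)$. Qureshi and Wrobel \cite[Thm.~1.1]{QW} determined the smooth ones with $d=2$ and Picard number two, and proposed the cases of larger $d$ and of larger Picard number. We remove both restrictions.

Write $e_I=\sum_{i\in I}e_i\in\ZZ^n$ and $x(A)=\sum_{i\in A}x_i$. Set
$$h(x)=\tfrac1d\,x([n]),\qquad z_i=h-x_i,\qquad M=\{x\in\ZZ^n;\ h(x)\in\ZZ\}.$$
The $e_I$ generate the lattice $M$ and the cone $C=\{x_i\ge0,\ z_i\ge0\}\subseteq M_\QQ$. We call the $x_i$ and $z_i$ \emph{boundary forms}. At a point $0\ne p\in C$, an index $i$ is \emph{empty} if $x_i(p)=0$, \emph{filled} if $z_i(p)=0$, and \emph{fractional} otherwise. Let $O(p)$ and $S(p)$ be the sets of filled and of fractional indices. \emph{Duality} is the map $x\mapsto z$, which corresponds to $\Gr(d,n)\cong\Gr(n-d,n)$.

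A \emph{slice} is a non-empty polytope $P=C\cap(x+N_\QQ)$ not containing $0$, where $x\in M$ and $N\subseteq M$ is a given sublattice of rank $n-r$ with $r\ge2$. It is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] At each vertex exactly $n-r$ boundary forms vanish, and they restrict to a basis of $\mathrm{Hom}(N,\ZZ)$.
\item[(A2)] There is one $\theta\in(0,1)^n\cap\QQ^n$ such that, for every vertex $p$, we have $\theta(S(p))=d-|O(p)|$, and for all $\emptyset\ne A\subsetneq S(p)$ the numbers $\theta(A)$ and $p(A)/h(p)$ lie strictly between the same two consecutive integers.
\item[(A3)] For each $I$ some vertex $p$ satisfies $p(I)\le(d-1)h(p)$.
\end{itemize}
Condition (A1) is Delzant's smoothness condition \cite{De}. Condition (A2) says that all vertices define the same generic stability condition for $r$ points in a projective space.

\begin{theorem}\label{thm:main}
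For all $2\le d\le n-2$ and $r\ge2$ there is a bijection between
\begin{enumerate}
\item the isomorphism classes of pairs $(X,u)$, where $X$ is a smooth full intrinsic Grassmannian of type $(d,n)$ with Picard number $r$ and $u\in\Cl(X)$ is ample, and
\item the admissible slices of dimension $n-r$, up to permutation of coordinates and, if $n=2d$, duality.
\end{enumerate}
For the slice $C\cap(x+N_\QQ)$ we have $\Cl(X)=M/N$, and $w_I$ and $u$ are the classes of $e_I$ and $x$.
\end{theorem}

The number $\kappa=d-|O(p)|$ does not depend on the vertex $p$; we call it the \emph{level}. It satisfies $1\le\kappa\le r-1$, and duality replaces it by $r-\kappa$. The extreme levels can be described by free parameters.

A \emph{toric datum of rank $t$} consists of vectors $b_0$ and $b_j$, $j\in B$, in $\ZZ^t$ such that
$$P'=\Bigl\{x\in\QQ_{\ge0}^B;\ \sum x_jb_j=b_0\Bigr\}$$
is a non-empty polytope and the $b_j$ in the support of any vertex form a basis of $\ZZ^t$. Let $\mathfrak S$ be the set of these supports. Every polarized smooth projective toric variety gives a toric datum through the degrees of its Cox ring.

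\begin{theorem}\label{thm:level}
The smooth full intrinsic Grassmannians of type $(d,n)$, Picard number $r\ge2$ and level one are precisely the following. Choose
\begin{enumerate}
\item a decomposition $[n]=A_1\sqcup\dots\sqcup A_s\sqcup B$, with $|A_1|>d$ if $s=1$, and integers $0<k_\nu<|A_\nu|$ with $k_1+\dots+k_s=d-1$,
\item a toric datum of rank $r-s$ indexed by $B$, and vectors $\alpha_j\in\ZZ^s$ for $j\in B$,
\item integers $\gamma_j$, $j\in A_1$, with minimum $0$, all of them zero unless $k_1=|A_1|-1$.
\end{enumerate}
In $\Cl(X)=\ZZ^s\oplus\ZZ^{r-s}$, with standard basis $\eps_1,\dots,\eps_r$, the degrees are
$$w_I=\sum_{\nu=1}^s\bigl(|I\cap A_\nu|-k_\nu\bigr)\eps_\nu+\sum_{j\in I\cap B}(\alpha_j,b_j)-\sum_{j\in A_1\setminus I}\gamma_j\eps_1.$$
The semiample cone is $\bigcap_{S'\in\mathfrak S}\mathrm{cone}(\eps_1,\dots,\eps_s,(\alpha_j,b_j);\ j\in S')$.
\end{theorem}

Thus every smooth projective toric variety of Picard number $r-1$ enters the classification in Picard number $r$, already for $d=2$. This is why Theorem~\ref{thm:main} is phrased in terms of polytopes. For $r\le3$ we get complete lists.

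\begin{corollary}\label{cor:small}
Up to duality, the smooth full intrinsic Grassmannians with Picard number two or three are the varieties of Theorem~\ref{thm:level} with $r=2,3$ and one of the following toric data:
\begin{enumerate}
\item $B=\emptyset$;
\item all $b_j=1$, and $\mathfrak S$ consists of the singletons;
\item $B=B_1\sqcup B_2$ with $b_j=(1,0)$ on $B_1\ne\emptyset$ and $b_j=(\beta_j,1)$ on $B_2\neq\emptyset$, and $\mathfrak S$ consists of the pairs meeting both parts.
\end{enumerate}
In Picard number two there remain, up to duality, two types.

\smallskip\noindent
\textbf{Type 1:} $[n]=A\sqcup B$ with $d<|A|<n$, and $w_I=(|I\cap A|-d+1,0)+\sum_{j\in I\cap B}(\alpha_j,1)$ with $\alpha_j\in\ZZ$. The semiample cone is generated by $(1,0)$ and $(a,1)$, where $a=\max\alpha_j$.

\smallskip\noindent
\textbf{Type 2:} $[n]=A_1\sqcup A_2$ and $w_I=(|I\cap A_1|-k_1,|I\cap A_2|-k_2)$, where $1\le k_\nu\le|A_\nu|-2$ and $k_1+k_2=d-1$. The semiample cone is the positive quadrant.
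\end{corollary}

For $d=2$, Type~1 is the family of \cite[Thm.~1.1]{QW}. We turn to the Fano varieties, writing $\mathrm p(j)$ for the number of partitions of $j$.

\begin{corollary}\label{cor:fano}
The smooth Fano full intrinsic Grassmannians of Picard number at least two correspond to the admissible slices containing $(d,\dots,d)$. Type~1 is Fano if and only if $d\sum_{j\in B}(a-\alpha_j+1)<n$. Type~2 is Fano if and only if $nk_\nu<d|A_\nu|$ for $\nu=1,2$. For $d\le n/2$, the number of smooth Fano full intrinsic Grassmannians of type $(d,n)$ with Picard number two is
$$\Bigl\lfloor\frac n2\Bigr\rfloor-\Bigl\lfloor\frac{\gcd(d,n)}2\Bigr\rfloor+\sum_{j=0}^{\lceil n/d\rceil-2}\bigl(\mathrm p(j)-1\bigr).$$
\end{corollary}

The first values are below; for $d=2$ and $n\le8$ they agree with \cite{QW}.
$$\begin{array}{c|ccccccccc}
n&4&5&6&7&8&9&10&11&12\\\hline
d=2&1&2&2&4&4&7&7&12&12\\
d=3&&&2&3&4&3&6&6&6\\
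d=4&&&&&2&4&4&5&4
\end{array}$$

Section~\ref{sec:class} adds a normal form for the degrees in every level, and the non-full classification in Picard number two for all $(d,n)$.

\subsection*{Context and further outlook}
Besides \cite{QW}, the closest classification is that of intrinsic quadrics of small Picard number by Fahrner and Hausen \cite{FH}, which covers type $(2,4)$. Several of our varieties are known as examples. For $r=n$ they are moduli spaces of weighted points \cite{GM}, and polygon spaces if $d=2$ \cite{HK}. Those of Type~2, and of Type~1 with equal $\alpha_j$, are quotients by equalized one-parameter subgroups \cite{ORSW}; the Fano ones among them are studied in \cite{GK,BKP}. On the toric side, see \cite{Kl,Ba,CJV} for Picard numbers two, three and four.

We use the relation between torus orbits and matroid polytopes from \cite{GGMS}. The idea of recognizing a product of polytopes from its two-dimensional faces occurs, for instance, in \cite{Wi}. For levels $2\le\kappa\le r-2$ we do not resolve the inequalities (A2) into free parameters, and we do not treat non-full varieties of Picard number at least three.

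\section{Generalities on intrinsic Grassmannians}

\begin{construction}\label{con:X}
We recall the following from \cite[Ch.~1 and~3]{ADHL} and \cite[Sec.~2]{QW}. Grade $R[S_1,\dots,S_m]$ by a finitely generated abelian group $K$, with homogeneous variables of degrees $w_I$ and $w_l$. Then $H=\Spec\KK[K]$ acts on the spectrum $\overline X$. The \emph{orbit cone} of a point is generated by the degrees of its non-zero coordinates, and $\overline X^{ss}(u)$ consists of the points whose orbit cone contains $u\in K$.

Assume that the grading is pointed and that, after omitting any one variable, the remaining degrees generate $K$ and span a cone with $u$ in its interior. Then $X=\overline X^{ss}(u)/\!\!/H$ has the given Cox ring and $u$ is ample. These $X$ are the \emph{intrinsic Grassmannians of type $(d,n)$}; the full ones have $m=0$.

The variety $X$ is smooth if and only if $\overline X^{ss}(u)$ is smooth and $H$ acts freely on it. The semiample cone equals the nef cone and is the intersection of the orbit cones containing $u$. If the action on $\overline X^{ss}(u)$ is free, then $u$ is interior to each of these cones. Finally, the origin is the only singular point of $\Spec R$.
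\end{construction}

\begin{lemma}
There is a homomorphism $Q\colon M\to K$ with $Q(e_I)=w_I$.
\end{lemma}

\begin{proof}
The $M$-homogeneous components of $I_{d,n}$ are $H$-invariant. Each three-term Pl\"ucker relation spans such a component, so it is $K$-homogeneous. Hence $w_{J\cup i}-w_{J\cup j}$ is unchanged when one element of the $(d-1)$-set $J\not\ni i,j$ is exchanged. It is therefore an element $\delta_{ij}$ independent of $J$. Choosing $J\not\ni i,j,k$ gives $\delta_{ij}+\delta_{jk}=\delta_{ik}$. Define $Q$ by $Q(e_i-e_j)=\delta_{ij}$ and by its value on one $e_I$.
\end{proof}

For $m=0$ we put $N=\ker Q$ and let $P$ be the fiber of $C\to K_\QQ$ over $u$. This is a slice if $K$ has rank at least two. Conversely, a slice defines a pointed grading by $K=M/N$ and a class $u$. In both cases $H$ lies in the maximal torus $\mathbb T=\Spec\KK[M]$ of $\mathrm{GL}_n/\mu_d$.

\begin{proposition}\label{prop:K}
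A smooth full intrinsic Grassmannian has $-\mathcal K_X=Q(d,\dots,d)$.
\end{proposition}

\begin{proof}
The canonical module of $R$ is free, with a generator of standard degree $n$. This generator is $\mathrm{SL}_n$-invariant, so its $M$-degree is $(d,\dots,d)$. Now descend along the $H$-torsor $\overline X^{ss}(u)\to X$.
\end{proof}

\begin{lemma}\label{lem:iso}
Two polarized smooth full intrinsic Grassmannians of type $(d,n)$ are isomorphic if and only if their slices agree up to permutation and, for $n=2d$, duality.
\end{lemma}

\begin{proof}
An isomorphism induces an automorphism of $R$ carrying one grading and ample class to the other. It fixes the singular point, so passing to the tangent cone gives a linear automorphism with the same property. By Chow's theorem \cite{Ch}, this lies in $\mathrm{GL}_n/\mu_d$, up to duality if $n=2d$. It conjugates $H$ onto $H'$. Since the maximal tori of the centralizer of $H'$ are conjugate, an element normalizing $\mathbb T$ induces the same map $H\to H'$. The converse is clear.
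\end{proof}

\begin{notation}
A \emph{wall form} is a form $f=x(A)-kh$, specified by $A\subseteq[n]$ and $k\in\ZZ$. Then $-f$ is a wall form with set $[n]\setminus A$. A \emph{wall system} consists of wall forms $f_a=x(D_a)-k_ah$, $1\le a\le s$, where the non-empty sets $D_a$ partition $[n]$ and $\sum k_a=d$. Note that $\sum f_a=0$.

For $0\ne p\in C$ let $M_p\subseteq M$ be the common kernel of the boundary forms vanishing at $p$. Let $\Gamma_p\subseteq(M_p)_\QQ$ be the convex cone on which every wall form has the same sign ($-$, $0$ or $+$) as at $p$. Permutations of $[n]$ permute these cones. We call $p$ \emph{generic} if $p(A)/h(p)\notin\ZZ$ for all $\emptyset\neq A\subsetneq S(p)$. A wall form vanishing at a generic $p$ vanishes on $M_p$.

We say that $f=x(A)-kh$ \emph{contains} $x_i$ if $i\in A$, and that it \emph{contains} $z_i$ if $i\notin A$. Let $\ell$ be a boundary form with index in $S(p)$. Then $f$ is \emph{$\ell$-critical at $p$} if it contains $\ell$ and $0\le f(p)\le\ell(p)$. Since $f-\ell$ is then a wall form, this depends only on $\Gamma_p$. Let $W_p(\ell)\subseteq M_p$ be the common kernel of the $\ell$-critical forms. Note that $\ell$ is one of them.
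\end{notation}

\begin{lemma}\label{lem:free}
For a slice $P$ the following are equivalent; if they hold, we call $P$ \emph{free}.
\begin{enumerate}
\item $H$ acts freely on $\overline X^{ss}(u)$.
\item For no wall system with $s\ge2$ and a common zero on $P$ are there pairwise distinct $t_a\in\KK^*$ such that $\chi(x)=\prod t_a^{f_a(x)}$ is trivial on $N$.
\item Every wall system with a common zero on $P$ maps $N$ onto $\{y\in\ZZ^s;\ \sum y_a=0\}$.
\end{enumerate}
A free slice meets the requirements of Construction~\ref{con:X} if and only if it satisfies \textup{(A3)}.
\end{lemma}

\begin{proof}
Consider a diagonal matrix with distinct eigenvalues $t_a$ on the spaces $\KK^{D_a}$. It fixes the Pl\"ucker vector of $U\subseteq\KK^n$ exactly when $U=\bigoplus U_a$ with $U_a\subseteq\KK^{D_a}$ and $\prod t_a^{k_a}=1$, where $k_a=\dim U_a$. It then represents the element $\chi\in\mathbb T$. For general such $U$ the non-zero $T_I$ are those with $|I\cap D_a|=k_a$ for all $a$, and these $e_I$ generate $C\cap\{f_1=\dots=f_s=0\}$. So some such $U$ is semistable exactly when the $f_a$ have a common zero on $P$. Rescaling all $t_a$ by a common factor achieves $\prod t_a^{k_a}=1$ without changing $\chi$. Hence (i) and (ii) are equivalent.

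Surjectivity in (iii) fails exactly when $\chi$ is trivial on $N$ for some $t_a$ that are not all equal. Merging the parts with equal $t_a$ shows that (ii) and (iii) are equivalent.

Each $e_I$ is an integral combination of the other $e_J$, and these generate the cone $C_I=C\cap\{x(I)\le(d-1)h\}$. Moreover $Q(C_I)$ is the orbit cone of a general point of $V(T_I)$. By freeness, $u$ is interior to it as soon as $P$ meets $C_I$. This proves the last assertion.
\end{proof}

\section{Normal form and the non-full case}\label{sec:class}

\begin{theorem}\label{thm:normal}
Let $X$ be a smooth full intrinsic Grassmannian of Picard number $r\ge2$ and level $\kappa$. Let $p$ be a vertex of its slice, numbered so that $S(p)=[r]$. Then $Q$ and the first $r$ coordinates identify
$$\Cl(X)\cong M_p\cong\{\xi\in\ZZ^r;\ \kappa\mid\xi_1+\dots+\xi_r\}.$$
There is a partition $[n]=A_1\sqcup\dots\sqcup A_r$ with $\nu\in A_\nu$ such that, with $k_\nu=|A_\nu\cap O(p)|$,
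$$w_I=\bigl(|I\cap A_\nu|-k_\nu\bigr)_{\nu}-\sum_{j\in(I\triangle O(p))\setminus[r]}c_j .$$
Here, for $j\in A_\nu\setminus\{\nu\}$, we have $c_j\in W_p(x_\nu)$ if $k_\nu=0$, we have $c_j\in W_p(z_\nu)$ if $k_\nu=|A_\nu|-1$, and $c_j=0$ otherwise. The ample cone is $\bigcap_qQ(\Gamma_q)$, where $q$ runs through the vertices.
\end{theorem}

\begin{theorem}\label{thm:nonfull}
Up to duality, the smooth intrinsic Grassmannians of type $(d,n)$ with $m\ge1$ and Picard number two are precisely the following. All parameters are integers and $\Cl(X)=\ZZ^2$.

\smallskip\noindent
\textbf{Type A:} The $w_I$ are as in Type~1, where $B=\emptyset$ is also allowed if $m\ge2$, and $w_l=(\beta_l,1)$. The semiample cone is generated by $(1,0)$ and $(\max\{\alpha_j,\beta_l\},1)$.

\smallskip\noindent
\textbf{Type B:} $w_I=(|I\cap A|,1)$ for some $A\subseteq[n]$, and $w_l=(1,0)$. The semiample cone is generated by $(k+1,1)$ and $(k,1)$, where $|I\cap A|$ takes both values $k\pm1$.

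\smallskip\noindent
\textbf{Type C:} $m\ge2$, $w_I=(\sum_{i\in I}\alpha_i,1)$ and $w_l=(1,0)$. The semiample cone is generated by $(1,0)$ and $(\max_I\sum_{i\in I}\alpha_i,1)$.
\end{theorem}

\section{Proofs to Sections \ref{sec:intro} and \ref{sec:class}}

Call a slice \emph{coherent} if it satisfies (A1), its vertices are generic, and for each edge $pq$ there are $i\in S(p)$ and $j\notin S(p)$ with $q\in(i\,j)\Gamma_p$. We will show that freeness, coherence and the conjunction of (A1) and (A2) are equivalent. Note that (A1) gives $M=N\oplus M_p$ at each vertex. \emph{Slopes} along an edge refer to its primitive direction in $N$.

\begin{lemma}\label{lem:edge}
A free slice is coherent. So is a slice satisfying \textup{(A1)} and \textup{(A2)}.
\end{lemma}

\begin{proof}
Let $P$ be free and let $p$ be a vertex. Apply Lemma~\ref{lem:free}(iii) to the partition into $S(p)$ and singletons. As $r\ge2$, the set $S(p)$ cannot be empty, and the vanishing boundary forms map $N$ onto $\ZZ^{n-|S(p)|}$. This map is injective because $p$ is a vertex, so (A1) holds. For rank reasons $S(p)$ cannot be subdivided further, so $p$ is generic.

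Let $pq$ be an edge and let $E$ be the set of the $r+1$ indices fractional in its interior. Using the partition into $A$, $E\setminus A$ and singletons, we obtain:
\begin{equation}\label{eq:slope}
\text{if $\emptyset\ne A\subsetneq E$ and $x(A)-kh$ has a zero on $pq$, then its slope is $\pm1$.}
\end{equation}
By duality we may assume that the edge is parametrized by $x_j=t\in[0,L]$. The new boundary form vanishing at $q$ equals $L-t$.

Suppose this form is $z_i$. If $i\ne j$, then $x_i+x_j-h=2t-L$ contradicts \eqref{eq:slope}. If $i=j$, then $h=L$ is constant. The other $x_k$ with $k\in E$ have integer slope and stay in $(0,L)$, so they are constant. Then only $x_j$ varies, contradicting $\sum x_k=dh$. Hence the form is $x_i$ for some $i\ne j$.

Now let $f=x(A)-kh$ with $\emptyset\ne A\subsetneq E\setminus\{i,j\}$. We claim that on $pq$ the form $f$ is constant or avoids $[-L,0]$. Otherwise its range, which has length at least $L$, contains $0$ or $-L$. Applying \eqref{eq:slope} to $f$ or to $f+x_i+x_j$ shows that the slope is $\pm1$. Reversing the edge if necessary, $f=f_0+t$ with $-2L\le f_0\le0$. Then $f+x_j$ has slope $2$ and a zero on $pq$, a contradiction.

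By the claim, $f$ has the same sign at $p$ and $q$, and $(f+x_i)(p)$ has the sign of $(f+x_j)(q)$. For $A=\emptyset$ and $A=E\setminus\{i,j\}$ the same holds because $O(p)=O(q)$. Thus $q\in(i\,j)\Gamma_p$.

Finally assume (A1) and (A2). Let $\theta^p$ be the point with coordinates $0$, $1$, $\theta_k$ at the indices that are empty, filled, fractional at $p$, respectively. Then (A2) says that $p$ is generic, $h(\theta^p)=1$ and $\theta^p\in\Gamma_p$. Along an edge $pq$, one index $j$ becomes fractional and one index $i$ ceases to be so at $q$. If $i=j$, then $|O|$ changes while $S$ does not, contrary to (A2). So $i\ne j$, and $\theta_i-\theta_j=|O(q)|-|O(p)|$ must vanish. Hence $\theta^q=(i\,j)\theta^p$.
\end{proof}

From now on $P$ is coherent. We say that the edge from $p$ to $q$ \emph{releases} $j$ and \emph{replaces} $i$. It is \emph{lower} if $j$ is empty at $p$, and \emph{upper} if $j$ is filled. Put $\ell=x_i$ in the first case and $\ell=z_i$ in the second. By (A1), the primitive direction of the edge is
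$$\pm(e_j-e_i)+c,\qquad c\in M_p\cap M_q,$$
with the plus sign for lower edges. We call $c$ the \emph{twist} of the edge.

\begin{lemma}\label{lem:twist}
Let $c$ and $\ell$ be as above, and let $\ell'$ be a boundary form of another index in $S(p)$.
\begin{enumerate}
\item We have $c\in W_p(\ell)$.
\item If $\ell'\le\ell$ on $\Gamma_p$, then $\ell'(c)=0$, that is, $\ell'$ is constant along the edge. If one of $\ell,\ell'$ is an $x$ and the other a $z$, it suffices that $\ell'(p)\le\ell(p)$.
\item If $\ell'\le\ell$ at some point of $\Gamma_p$, then $W_p(\ell)\cap\ker\ell'\subseteq W_p(\ell')$. This holds for any boundary forms of two distinct indices in $S(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=\ell(p)$. Both $p$ and $p+Lc=(i\,j)q$ lie in $\Gamma_p$, and $\ell=L$ at both points. The values of an $\ell$-critical form at these points are both $0$, both $L$, or both in $(0,L)$. In (ii), both values of $\ell'$ lie in $(0,L]$. In each case they differ by a multiple of $L$, so they agree. The addendum to (ii) holds since $\ell-\ell'$ is then a wall form.

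For (iii), let $f$ be $\ell'$-critical and evaluate at the given point. If $f$ contains $\ell$, then $f$ is $\ell$-critical. If not, $f-\ell'+\ell$ is $\ell$-critical. Either way $f$ vanishes on $W_p(\ell)\cap\ker\ell'$.
\end{proof}

\begin{lemma}\label{lem:hex}
Let $G$ be a two-dimensional face with both lower and upper edges. Then $G$ is a quadrilateral, or a hexagon whose sides are cut out by $x_a,z_b,x_i,z_a,x_b,z_i$, where $e_a-e_i,\ e_b-e_i\in N$.
\end{lemma}

\begin{proof}
The forms $\ell_1,\ell_2,\dots$ cutting out the sides, in cyclic order, are alternately $x$'s and $z$'s.

\smallskip\noindent
\emph{Case 1: $\ell_\nu$ and $\ell_{\nu+3}$ always have the same index.}
Then $G$ is a hexagon with sides as stated. For the linear parts on the direction lattice of $G$, condition (A1) gives
$$\det(\ell_\nu,\ell_{\nu+1})=1=\det(h-\ell_\nu,h-\ell_{\nu+1}).$$
So $\det(h,\ell_\nu)$ is independent of $\nu$. A positive combination of the linear parts of the $\ell_\nu$ vanishes, so this determinant is zero and $h$ is constant on $G$.

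Let $k\notin\{a,b,i\}$ be fractional on $G$, and at each vertex let $j$ denote the fractional index among $a,b,i$. By coherence, $x_k\le z_j$ at all six vertices, or $z_k\le x_j$ at all six. By Lemma~\ref{lem:twist}(ii), $x_k$ is constant along three sides, hence on $G$. Thus only $x_a,x_b,x_i$ vary, with constant sum. As $N$ is primitive, the assertion follows.

\smallskip\noindent
\emph{Case 2: There are consecutive sides $x_i,z_b,x_a,z_j$ with $i\ne j$.}
Let $p',p,p''$ be the three vertices between them, in this order. By duality assume $L:=x_i(p)\le z_j(p)$. Then $x_i$ is constant on $pp''$, so $x_a+x_i=L$ on $G$. The form $z_b+z_j$ is constant on $pp''$. It is at least $L$ at $p$ and, by coherence, at $p'$. Since $G$ lies in the strip $0\le x_a\le L$, we get $z_b+z_j\ge L$ on $G$.

Suppose $G$ is not a quadrilateral. Let $x_k,z_l$ be the next two sides, and let $q,q'$ be the vertices following $p''$. From $q$ to $q'$ the form $x_i$ strictly decreases and stays positive. Hence $z_l(q)<x_i(q)$, and $x_a$ is not constant on $qq'$. At $q$ we have $h\ge z_b\ge L$, and therefore
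$$x_i\le z_b,\qquad x_i\le z_a,\qquad x_a\le z_i.$$
The first two inequalities give $l\ne a,b$. The third gives $l\ne i$, by Lemma~\ref{lem:twist}(ii). So the transpositions along $pp''$ and $p''q$ fix $i$ and $l$, and coherence yields $z_l<x_i\le z_j$ on $\Gamma_p$. Then $z_l$ is constant on $pp'$ and $pp''$, hence on $G$, a contradiction.
\end{proof}

\begin{remark}\label{rem:colour}
Suppose the facets of $P$ are colored so that each edge leaves and enters facets of the same color, which we call the color of the edge. In a two-dimensional face with two colors, the colors alternate and each edge is cut out by a facet of the other color. This has two consequences.
\begin{enumerate}
\item If the forms of the second color are constant along the edges of the first, then these edges are all parallel, so the face is a quadrilateral.
\item If all two-colored two-dimensional faces are quadrilaterals, then consecutive edges of different colors in a path can be interchanged. So any two vertices are joined by a path using the colors in a prescribed order.
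\end{enumerate}
\end{remark}

Write $i\sim j$ if $e_i-e_j\in N$. Since $N\cap M_p=0$, an equivalence class has at most one fractional index at each vertex. A \emph{rigid block} is a class containing an empty, a filled and a fractional index at some vertex.

\begin{lemma}\label{lem:rigid}
If a lower and an upper edge at a vertex replace the same index, then the three indices involved lie in one rigid block. No edge exchanges an index of a rigid block with an index outside it. An index outside the rigid blocks cannot be empty at one vertex and filled at another.
\end{lemma}

\begin{proof}
If both edges replace $i$, the face they span has the disjoint sides $x_i=0$ and $z_i=0$. It is thus not a quadrilateral, and Lemma~\ref{lem:hex} gives the first claim.

Let a class $A$ contain an empty index, a filled index and a fractional index $i$ at $p$. The edge releasing $j\in A$ has direction $\pm(e_j-e_i)$, so it replaces $i$ and has twist zero. By the first claim, every edge replacing $i$ releases an index of $A$. The same situation therefore holds at the neighbors of $p$, and so at all vertices.

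Use three colors: one for the facets of rigid blocks, one for the other facets $x_k=0$, and one for the other facets $z_k=0$. By Remark~\ref{rem:colour}(i) and Lemma~\ref{lem:hex}, Remark~\ref{rem:colour}(ii) applies. Suppose $x_k(p)=0=z_k(q)$ with $k$ in no rigid block. A path from $p$ to $q$ using the second color last passes a vertex with $x_k=z_k=0$, contradicting $h>0$.
\end{proof}

Call an index $k$ outside the rigid blocks \emph{lower} if it is empty somewhere on $P$, and \emph{upper} if it is filled somewhere. Put $\ell_k=x_k$ or $\ell_k=z_k$ accordingly.

\begin{lemma}\label{lem:theta}
A coherent slice satisfies \textup{(A2)}. One can choose $\theta$ such that $k,l\in S(p)$ and $\theta_k<\theta_l$ imply $x_k<x_l$ on $\Gamma_p$.
\end{lemma}

\begin{proof}
Fix a vertex $p$. Averaging $p/h(p)$ gives a point $\theta^p\in\Gamma_p$ fixed by all permutations preserving $\Gamma_p$. Transport it along edge paths by the associated transpositions. By its invariance, the resulting $\theta^q\in\Gamma_q$ does not depend on the path, and it has the same invariance property.

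We must check that $\theta^q_k$ is the same for all $q$ with $k\in S(q)$. A rigid block has one fractional index at each vertex, and its value is preserved along edges. If $k$ is lower or upper, the vertices in question are those with $\ell_k>0$. They span a connected subgraph, and the transpositions along it fix $k$. The remaining indices are fixed by all the transpositions. This defines $\theta$.

If $x_k=x_l$ somewhere on $\Gamma_p$, then $(k\,l)$ preserves $\Gamma_p$, so $\theta_k=\theta_l$. Convexity gives the last claim.
\end{proof}

Fix such a $\theta$. The \emph{size} of a lower index $k$ is $\theta_k$, and that of an upper index is $1-\theta_k$. A \emph{layer} consists of all lower, or all upper, indices of one size. Every edge exchanges two indices of one rigid block or of one layer.

Let $c$ be the twist of an edge in a layer $B$. Lemmas~\ref{lem:twist}(ii) and~\ref{lem:theta} give
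\begin{equation}\label{eq:tri}
\ell_k(c)=0\quad\text{if $k$ lies in another layer whose size is at most that of $B$.}
\end{equation}
By Remark~\ref{rem:colour}(i), two edges from different layers or rigid blocks thus span a quadrilateral.

Call a layer $B$ \emph{tame} if for each of its edges, replacing $i$ at $p$ with twist $c$, the value $\gamma=\ell_k(c)$ is the same for all $k\in B\cap S(p)\setminus\{i\}$. If there is no such $k$, put $\gamma=0$. Otherwise call $B$ \emph{wild}.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item A tame layer decomposes into \emph{simple blocks}, each with one fractional index at every vertex, such that no edge exchanges indices of different blocks. Edges of different simple blocks span quadrilaterals. At a given vertex, at most one of these blocks has an edge with $\gamma\ne0$.
\item For a wild layer $B$ and any vertex $q$ we have $|B\cap S(q)|\ge3$, and $e_k-e_l\in W_q(\ell_i)$ for all distinct $i,k,l\in B\cap S(q)$.
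\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a vertex, group each fractional index of $B$ with the indices whose release replaces it. Consider two edges of $B$ releasing $j,j'$ and replacing $i,i'$, with values $\gamma,\gamma'$. Use $\ell_j,\ell_{j'}$ as coordinates on the face they span. If $i=i'$, this face is a triangle.

If $i\ne i'$, the linear parts of $\ell_i$ and $\ell_{i'}$ are $(-1,\gamma')$ and $(\gamma,-1)$. All other fractional indices of $B$ give $(\gamma,\gamma')$. So there are at most five sides. A fifth side would force both $\gamma'(1+\gamma)$ and $\gamma(1+\gamma')$ to be $\pm1$, which is impossible modulo $2$. Hence the face is a quadrilateral, and (A1) gives $1-\gamma\gamma'=1$.

These triangles and quadrilaterals, together with the quadrilaterals involving edges outside $B$, show that adjacent vertices give the same grouping.

(ii) For some twist $c\in W_p(\ell_i)$ there are $k,l\in B\cap S(p)\setminus\{i\}$ with $\ell_k(c)\ne\ell_l(c)$. Permutations of $B\cap S(p)$ fix $\theta^p$, so they preserve $\Gamma_p$. Thus $W_p(\ell_i)$ contains $c-(k\,l)c$, a non-zero multiple of $e_k-e_l$. Now permute $B\cap S(p)$ and transport along edges.
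\end{proof}

By a \emph{block} we mean a rigid block, a simple block or a wild layer. Remark~\ref{rem:colour}(ii) applies to the coloring by blocks.

\begin{proposition}\label{prop:free}
A coherent slice is free.
\end{proposition}

\begin{proof}
Suppose that $f_a=x(D_a)-k_ah$ and $\chi$ violate Lemma~\ref{lem:free}(ii). Then $\chi(e_j-e_i)\ne1$ whenever $i,j$ lie in different parts $D_a$. Call a block \emph{divided} if it meets two parts, and let $Z$ be the union of the divided blocks. Rigid blocks are not divided. Fix a vertex, and let $F$ be the face cut out by those boundary forms of undivided blocks that vanish there.

Every vertex of $P$ is joined to a vertex of $F$ by edges of undivided blocks. Their transpositions fix each sum $f_J=\sum_{a\in J}f_a$, so by coherence its sign is preserved. Since $f_J$ has a zero on $P$, it has one on $F$. If $F$ were a vertex $p$, all $f_a$ would vanish on $M_p$, and $\chi$ would be trivial on $M=N\oplus M_p$. So $Z\ne\emptyset$.

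Let $B$ be a layer of maximal size meeting $Z$. We record two facts.
\begin{itemize}
\item[(a)] For each $a$ there are a vertex $q\in F$ with $f_a(q)\le0$ and $k\in Z\cap S(q)$ such that $f_a$ or $-f_a$ is $\ell_k$-critical at $q$.
\item[(b)] Let $c$ be the twist of an edge of $F$ in $B$, let $q\in F$ be a vertex and let $k\in Z\cap S(q)$. Then $W_q(\ell_k)$ contains a vector $c'$ obtained from $c$ by permuting the coordinates in $B\cap Z$.
\end{itemize}
Fact (a) is clear if $f_a$ vanishes at a vertex of $F$. Otherwise $f_a$ changes sign along an edge of $F$. Whenever a wall form $f$ changes sign along an edge replacing $k$ by $l$ at $q$, the values $f(q)$ and $f((k\,l)q)=f(q)\pm\ell_k(q)$ have opposite signs. So $f$ or $-f$ is $\ell_k$-critical at $q$.

For (b), transport $c$ to $q$ along a path in $F$. By \eqref{eq:tri}, the transpositions outside $B$ act trivially. We arrive in $W_q(\ell_i)$ for some $i\in B\cap Z$. If $k\in B$, apply $(i\,k)$. If $k\notin B$, apply Lemma~\ref{lem:twist}(iii) at $\theta^q$, together with \eqref{eq:tri}.

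It suffices to find an edge exchanging indices $i,j$ of different parts whose twist $c$ is annihilated by all $f_a$. Then $\chi$ is non-trivial on its direction $\pm(e_j-e_i)+c\in N$, a contradiction.

\smallskip\noindent
\emph{Case 1: $B$ is tame.}
Fix a vertex of $F$. There is a divided block in $B$ all of whose edges at this vertex satisfy $\ell_k(c)=0$ for every $k\in B\cap Z$. This is automatic if $B$ contains only one divided block, and follows from Lemma~\ref{lem:tame}(i) otherwise. One of these edges exchanges indices of different parts. For its twist we have $c'=c$ in (b), so (a) gives $f_a(c)=0$ for all $a$.

\smallskip\noindent
\emph{Case 2: $B$ is wild.}
By duality let $B$ be lower, of size $\lambda$, with $\rho\ge3$ fractional indices at each vertex. Let $q\in F$ be a vertex and $k\in Z\cap S(q)$. Lemmas~\ref{lem:tame}(ii) and~\ref{lem:twist}(iii) show:
\begin{equation}\label{eq:all}
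\text{an $\ell_k$-critical form contains all or none of the $x_l$ with $l\in B\cap S(q)\setminus\{k\}$.}
\end{equation}
Put $g_a=f_a-x(D_a\cap B)$ and $g_J=\sum_{a\in J}g_a$. For $0<\nu<\rho$, the number $g_J(\theta^q)+\nu\lambda$ is the value at $\theta^q$ of the wall form $g_J+x(B')$, where $B'\subseteq B\cap S(q)$ has $\nu$ elements. It is non-zero by genericity. By \eqref{eq:all}, its sign changes neither with $\nu$ nor along edges of $F$ outside $B$. Along edges in $B$ the number itself is unchanged. So each $J$ is of one of two kinds:
$$\text{\emph{light}: } g_J(\theta^q)>-\lambda\text{ for all }q\in F,\qquad
\text{\emph{heavy}: } g_J(\theta^q)<-(\rho-1)\lambda\text{ for all }q\in F.$$
As $\rho\ge3$, a disjoint union of two light sets is light. Since $g_{[s]}(\theta^q)=-\rho\lambda$, some singleton, say $\{1\}$, is heavy. If $\{2\}$ were heavy too, then $J=\{3,\dots,s\}$ would satisfy $f_J\ge g_J>(\rho-2)\lambda>0$ at all $\theta^q$, and $f_J$ would have no zero on $F$. So all other singletons are light.

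Choose a vertex $p\in F$ with $f_1(p)\ge0$. Since $\{1\}$ is heavy, $B\cap S(p)\subseteq D_1$. As $B$ is divided, some edge at $p$ releases an index of $B\setminus D_1$, and it replaces an index of $D_1$. Let $c$ be its twist.

For $a\ne1$ take $q,k$ as in (a) and $c'$ as in (b). Since $\{a\}$ is light, $D_a$ misses $B\cap S(q)$. So both $c\in M_p$ and $c'\in M_q$ have zero coordinates on $D_a\cap B$, and
$$f_a(c)=g_a(c)=g_a(c')=f_a(c')=0.$$
Finally $f_1(c)=0$, because $\sum f_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:edge} and~\ref{lem:theta} and Proposition~\ref{prop:free}, a slice is free exactly when it satisfies (A1) and (A2). In that case $N$ is primitive and $\dim P=n-r$, so $P$ determines $N$ and $u$. Now apply Construction~\ref{con:X} and Lemmas~\ref{lem:iso} and~\ref{lem:free}.
\end{proof}

The next proofs use a standard consequence of the connectedness of the edge graph. Let $V$ be a non-empty set of vertices of a polyhedron such that every edge starting in $V$ ends in $V$. Then the polyhedron is a polytope with vertex set $V$.

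\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $A_\nu$ consist of $\nu$ and the indices whose release at $p$ replaces $\nu$. For $j>r$, let $\ell_j$ be its boundary form vanishing at $p$, and let $v_j$ and $c_j$ be the primitive direction and the twist of the edge releasing $j$. The projection $M\to M_p$ along $N$ is $x\mapsto x-\sum\ell_j(x)v_j$. In the first $r$ coordinates it reads
$$Q(x)=\bigl(x(A_\nu)-k_\nu h(x)\bigr)_\nu-\sum_{j>r}\ell_j(x)c_j.$$
Lemmas~\ref{lem:twist}(i) and~\ref{lem:rigid} give the conditions on the $c_j$.

For $u'\in\bigcap Q(\Gamma_q)$, the points of the $\Gamma_q$ over $u'$ are all the vertices of the slice of $u'$. That slice is coherent, hence free. So this convex set meets the boundary of no orbit cone, and it lies in the ample cone. Conversely, as $u'$ moves in the ample cone its slice stays free. The point of $(M_q)_\QQ$ over $u'$ cannot reach the boundary of $\Gamma_q$, since it would there be a vertex violating (A1) or genericity.
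\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let $\kappa=1$. Then $\Gamma_p$ is the open cone on the basis $e_{O(p)\cup i}$, $i\in S(p)$, of $M_p$. Hence $\theta=(1/r,\dots,1/r)$ and there is at most one upper layer. Consider an upper edge replacing $i$. For all other $k\in S(p)$ we have $x_k\le z_i$, so its twist is $c=\gamma e_{O(p)\cup i}$, and $z_k(c)=\gamma$. Thus the upper layer is tame.

Let $A_1,\dots,A_s$ be the rigid blocks and the simple blocks of the upper layer, and let $B$ be the rest. These $A_\nu$ are the parts with $k_\nu>0$ in Theorem~\ref{thm:normal}. By Lemma~\ref{lem:tame}(i), at most one of them, say $A_1$, has non-zero twists $c_j=\gamma_j\eps_1$; set $\gamma_1=0$. This gives the formula for $w_I$. Passing to the vertex at which an index with minimal $\gamma_j$ has been released, we achieve $\min\gamma_j=0$.

Let $b_0$ be the image of $u$ in $\ZZ^{r-s}$. At any vertex $q$, the class $u$ is a positive combination of the basis $w_{O(q)\cup i}$, $i\in S(q)$. Hence the $b_j$ with $j\in S(q)\cap B$ form a basis and support a vertex of $P'$. Every edge of $P'$ at such a vertex is the image of an edge of $P$. So we have a toric datum.

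Conversely, take any data as in the theorem and $u=(u_0,b_0)$, where $u_0$ has large coordinates. Let $O$ consist of $k_\nu$ elements from each $A_\nu$. Let $S$ consist of one further element $i_\nu$ from each $A_\nu$ and a set $S'\in\mathfrak S$. The $w_{O\cup i}$ with $i\in S$ are
$$\eps_1,\qquad\eps_\nu-\gamma_{i_1}\eps_1\quad(2\le\nu\le s),\qquad(\alpha_j,b_j)-\gamma_{i_1}\eps_1\quad(j\in S').$$
They form a basis whose cone has $u$ in its interior, so they define a vertex satisfying (A1). Releasing any index leads to another such vertex. Hence $P$ is a polytope with these vertices, and (A2) holds with $\theta=(1/r,\dots,1/r)$.

At such a vertex, $x(I)>(d-1)h$ means $O\subseteq I\subseteq O\cup S$. If this holds at all vertices, then $I$ contains every $A_\nu$. So (A3) fails exactly when $s=1$ and $|A_1|=d$. Theorem~\ref{thm:normal} gives the semiample cone, the smallest of the above cones being those with $\gamma_{i_1}=0$.
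\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
For $r\le3$ we have $\kappa=1$ up to duality. Since $s\ge1$, the toric datum has rank at most two. Ranks zero and one give (i) and (ii). In rank two the $b_j$ lie in an open half-plane, off the ray through $b_0$. Any two on opposite sides, suitably ordered, have determinant $1$. Two distinct vectors on one side thus determine all vectors on the other side, which gives (iii).

For $r=2$, the case $s=1$ is Type~1. If $s=2$ and some $k_\nu=|A_\nu|-1$, then the dual has $s=1$. Otherwise we are in Type~2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
Proposition~\ref{prop:K} gives the first claim. It also gives
$$-\mathcal K_X=\Bigl(n-d|B|+d\sum\alpha_j,\ d|B|\Bigr)\ \text{ in Type 1},\qquad-\mathcal K_X=\bigl(d|A_\nu|-nk_\nu\bigr)_\nu\ \text{ in Type 2},$$
whence the criteria. Let $d\le n/2$. A Fano variety of Type~1 for $(n-d,n)$ has $|B|=1$, and its dual is of Type~1 for $(d,n)$. Type~2 is preserved by duality. So duals contribute nothing new.

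First consider Type~2 together with Type~1 with equal $\alpha_j$. For parts of sizes $b\le n-b$, there is a Fano variety exactly when $n\nmid db$, and it is unique, given by $k_\nu=\lfloor d|A_\nu|/n\rfloor$. It is of Type~1 if $db<n$ and of Type~2 if $db>n$. This gives $\lfloor n/2\rfloor-\lfloor\gcd(d,n)/2\rfloor$ varieties.

The others correspond to partitions $(a-\alpha_j+1)_j$ of an integer less than $n/d$ in which some, but not all, parts equal $1$. The condition $|A|>d$ is then automatic. Deleting one part $1$ gives the sum in the formula. By Lemma~\ref{lem:iso}, the sizes of the two parts of $[n]$ and this partition are isomorphism invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonfull}]
We begin as in \cite[Sec.~4]{QW}. By freeness no generator degree lies on the ray through $u$, and each side of this ray carries at least two of them. Since $\overline X^{ss}(u)$ is smooth, all $w_l$ lie on one side, say the right. For $w_J$ on the left, a point with only $S_l$ and $T_J$ non-zero is semistable. Hence $K=\ZZ^2$ and $\det(w_l,w_J)=1$.

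If no $w_I$ lies on the right, then all $w_l$ agree or all $w_J$ agree. This is Type~C, or Type~A with $B=\emptyset$.

Otherwise the Pl\"ucker variables define a free slice with $r=2$. The derivation of the degrees in Theorem~\ref{thm:normal} did not use (A3), so it applies. There are no wild layers. Hence the vertices realize exactly the choices of $k_\nu$ filled indices and one fractional index in each $A_\nu$. They also correspond to the pairs $I,J$ with $|I\cap J|=d-1$ and degrees on opposite sides. After renumbering, $w_J$ therefore lies on the left exactly when $|J\cap A_1|\le k_1$.

If $k_1\ge1$ and $k_2\le|A_2|-2$, these $e_J$ span $M_\QQ$, so $\det(w_l,Q(x))=h(x)$. In suitable coordinates all $w_l$ equal $(1,0)$ and all $w_I$ have second coordinate $1$. Condition (A1) then forces $Q(e_i-e_j)=(1,0)$ for $i\in A_1$ and $j\in A_2$. This is Type~B.

Otherwise we may assume $k_1=0$ by duality. The degrees on the left are the $w_J$ with $J\subseteq A_2$. There are at least two, so $|A_2|>d$ and $A_2$ is rigid. This gives Type~A.

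Conversely, the three types meet the requirements of Construction~\ref{con:X}. A semistable point has a non-zero $T_J$ with degree on the side opposite to the $w_l$, so it is a smooth point of $\overline X$. Moreover, either some $S_l$ is non-zero, or basis exchange yields non-zero $T_I,T_{I'}$ with $|I\cap I'|=d-1$ and degrees on opposite sides. In each type, the pairs $w_l,w_J$ and $w_I,w_{I'}$ are bases of $\ZZ^2$. So the action is free.
\end{proof}

\section{Geometry and base point freeness}

\begin{proposition}
If $s=1$ in Theorem~\ref{thm:level}, then $X$ is a locally trivial fibration over $\Gr(d,|A_1|)$. The fiber is the toric quotient, with respect to $b_0$, of the affine space on which each weight $b_j$ occurs $d$ times. In Type~1 it is $\mathbb P^{d|B|-1}$.
\end{proposition}

\begin{proof}
The $T_I$ with $I\subseteq A_1$ have degree $\eps_1$. They have no common zero on $X$, since $x(A_1)>(d-1)h$ on $P$, and so they define the morphism. On the chart $T_I\ne0$ normalize $T_I=1$. The $T_J$ with $|I\cap J|=d-1$ are then free coordinates. Those with $J\subseteq A_1$ are coordinates on the base. For each $j\in B$ there are $d$ others, of degree $(\alpha_j,b_j)$. A point is semistable exactly when the set of $j$ for which one of these is non-zero contains a member of $\mathfrak S$.
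\end{proof}

Qureshi and Wrobel deduce Fujita's freeness conjecture for their varieties from the stronger fact that nef classes are base point free. This fact holds in general. The use of White's theorem below follows Howard \cite{Ho}, who treated quotients by the maximal torus.

\begin{proposition}
On a smooth intrinsic Grassmannian of any type and Picard number, full or not, every nef class $w$ is base point free.
\end{proposition}

\begin{proof}
The base locus is invariant under the torus with character lattice $M\oplus\ZZ^m$, so it suffices to consider a fixed point. Let $\overline x$ be a semistable point over it. The $(M\oplus\ZZ^m)$-degrees of the variables not vanishing at $\overline x$ generate a monoid $\Sigma$. The group $\ZZ\Sigma$ maps onto $K$ by freeness. It has the same rank as $K$ because the point is fixed, so the map is an isomorphism.

By \cite{Wh}, the monoid generated by the indicator vectors of the bases of a matroid is normal. Hence $\Sigma$ is normal. As $w$ lies in the orbit cone of $\overline x$, it is the degree of a monomial not vanishing at $\overline x$.
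\end{proof}

\end{document}
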